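\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\scal}{\operatorname{scal}}

\title{Real Floer Homotopy Types and $w$-Invariants via Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fukumoto and Taniguchi that the $w$--invariant determines the local equivalence class of the real Floer homotopy type of a spin Seifert $3$--manifold with an odd involution commuting with the circle action. The proof rests on one commutation formula for the Dirac operator. The involution is never extended to a $4$--orbifold, and no Bauer--Furuta invariant is used. The argument determines the stable homotopy type itself, and it applies to every bounding spin $4$--orbifold over which the circle action extends.
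\end{abstract}

\maketitle

\section{Introduction}

The $w$--invariant of Fukumoto and Furuta \cite{FF00} is a rational number $w(X,\wt\s)$ attached to a compact spin $4$--orbifold by means of its Dirac index. Fukumoto--Furuta--Ue \cite{FFU01} constructed such orbifolds with Seifert boundary, and related their $w$--invariants to the Neumann--Siebenmann invariant.

Let $(Y,\s)$ be a closed connected spin $3$--manifold. An orientation-preserving involution $\tau$ of $Y$ is \emph{odd} if it has a lift $\wt\tau$ to the spin structure with $\wt\tau^2=-1$. When
\begin{equation}\label{eq:b1}
\tau^*=\mathrm{id}\quad\text{on }H^1(Y;\R),
\end{equation}
there is a $\Z_4$--equivariant stable homotopy type $SWF_R(Y,\s,\tau)$, the \emph{real Floer homotopy type}. It is due to Konno--Miyazawa--Taniguchi \cite{KMT21,KMT23}; see \cite{Mi23,MPT25} for $b_1>0$ and for free involutions. Write $\C_+$ for $\C$ with the generator $j$ of $\Z_4$ acting as $i$. The purpose of this paper is to reprove the following theorem.

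\begin{thm}[{Fukumoto--Taniguchi \cite[Theorem 1.1]{FT26}}]\label{thm:main}
Let $(Y,\s)$ be a closed spin Seifert $3$--manifold over an oriented base of genus $0$. Let $\tau$ be an odd involution that commutes with the Seifert circle action and satisfies \eqref{eq:b1}. Then $(Y,\s)$ bounds a spin Fukumoto--Furuta--Ue orbifold $(X,\wt\s)$, and for every such orbifold
\[
[SWF_R(Y,\s,\tau)]_{\mathrm{loc}}=\Bigl[\bigl(\C_+^{-\frac12w(X,\wt\s)}\bigr)^+\Bigr]_{\mathrm{loc}} .
\]
\end{thm}

The brackets denote local equivalence classes, and the grading convention is recalled in Section~\ref{sec:def}. Call a compact connected spin $4$--orbifold with isolated singularities an \emph{$S^1$--filling} of $(Y,\s)$ if its boundary is $(Y,\s)$ and the Seifert action extends smoothly over it. Spin Fukumoto--Furuta--Ue orbifolds are $S^1$--fillings, and we shall deduce Theorem~\ref{thm:main} from a stronger statement.

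\begin{thm}\label{thm:general}
Let $(Y,\s,\tau)$ be as in Theorem~\ref{thm:main}, but with an oriented base of any genus. For every $S^1$--filling $(X,\wt\s)$ there is a $\Z_4$--equivariant stable equivalence
\[
SWF_R(Y,\s,\tau)\simeq\bigl(\C_+^{-\frac12w(X,\wt\s)}\bigr)^+ .
\]
\end{thm}

The proof in \cite{FT26} classifies the involutions and extends each one, with its spin lift, over a suitably chosen orbifold. It then computes the action on homology, constructs a real Bauer--Furuta invariant for orbifolds, and applies duality. None of these steps is needed here, and we take only definitions from \cite{FT26}.

Instead, we use twice the formula \eqref{eq:key} for the anticommutator of the Dirac operator with Clifford multiplication by a Killing field. On $Y$, after the Dirac operator is shifted by a constant, the formula shows that the real Seiberg--Witten equations have a single solution, which is nondegenerate. Thus $SWF_R$ is a sphere, and its grading differs from $-\frac12w$ by half of a Dirac index on $X$. On $X$, the formula shows that this index is zero.

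\begin{rem}
The shifted operator, and the fact that one of the two spinor components of a solution vanishes, are due to Mrowka--Ozsv\'ath--Yu \cite{MOY97}; see also \cite{Ni97}. That this excludes irreducible real solutions was observed in \cite{KMT21}, for Seifert homology spheres and the involution contained in the circle. That computation is the closest predecessor of Section~\ref{sec:SW}, whose analysis follows the scheme of Manolescu \cite{Ma03}.

Ruberman--Saveliev \cite{RS10} proved an index vanishing theorem for plumbings bounded by Seifert homology spheres, using Dedekind sums. Our Proposition~\ref{prop:index} is a relative form of the Atiyah--Hirzebruch theorem \cite{AH70}. The deformation in its proof is Witten's \cite{Wi85}, and was used on manifolds with boundary by Zhang \cite{Zh03}. In dimension four we can replace the usual localization at the fixed points by an integration by parts.

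For related computations of real Fr\o yshov invariants through lattice homology, see \cite{KPT24,Jo26}. The results mentioned in this remark are not assumed below.
\end{rem}

\section{Preliminaries}

\subsection{Notations for Seifert fibrations}\label{sec:metric}

Throughout, $(Y,\s,\tau)$ is as in Theorem~\ref{thm:general}, and $\xi$ is the vector field generating the circle action. By averaging, choose a $1$--form $\eta$ invariant under $S^1$ and $\tau$ with $\eta(\xi)=1$, and a $\tau$--invariant orbifold metric $h$ on the base. Let $\omega$ be the area form of $h$, with $\eta\wedge\omega>0$. The form $d\eta$ descends to the base, so
$d\eta=-4m\,\omega+d\beta$
for a real constant $m$ and a $1$--form $\beta$ on the base. Since $\tau$ preserves $\eta$ and $\omega$, we can take $\beta$ to be $\tau$--invariant. Replace $\eta$ by $\eta-\beta$ and put $g=\eta^2+h$. This metric is invariant under $S^1$ and $\tau$, the form $\eta$ is dual to $\xi$, and
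\begin{equation}\label{eq:metric}
|\xi|=1,\qquad d\eta=-4m*\eta .
\end{equation}
We fix $g$ and $m$ from now on.

\subsection{Circle actions and Dirac operators}

Clifford multiplication is denoted by $\rho$. For orthonormal covectors, $\rho(e^1)^2=-1$ and $\rho(e^1\wedge e^2)=\rho(e^1)\rho(e^2)$. On $Y$ we have $\rho(*a)=-\rho(a)$ for $1$--forms $a$, as in \cite{KM07}. Norms $\|\cdot\|$ without subscript are $L^2$ norms.

Consider an isometric circle action on any Riemannian spin manifold or orbifold, with generator $\xi$ and dual $1$--form $\eta$. The double cover of the circle acts on spinors. The derivative of this action is given by Kosmann's formula \cite{Ko72}
\[
\mathcal L_\xi=\nabla_\xi-\tfrac14\rho(d\eta).
\]
Define formally self-adjoint operators
\[
T=i\rho(\eta),\qquad N=-i\mathcal L_\xi .
\]
Then $T^2=|\xi|^2$, and $N$ commutes with $T$ and with the Dirac operator $D$. Since $d^*\eta=0$, the Leibniz rule gives $D\rho(\eta)+\rho(\eta)D=\rho(d\eta)-2\nabla_\xi$. Equivalently,
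\begin{equation}\label{eq:key}
DT+TD=2N+\tfrac i2\rho(d\eta).
\end{equation}

On $Y$, the last term equals $2mT$ by \eqref{eq:metric}. For an imaginary $1$--form $a$ on $Y$, put
\[
E_a=D-m+\rho(a).
\]
Thus on $Y$ we have
\begin{equation}\label{eq:keyY}
T^2=1,\qquad E_0T+TE_0=2N .
\end{equation}

\section{Construction of spin $4$--orbifolds}\label{sec:orb}

In this section the base has genus $0$, and $\tau$ plays no role. We first describe the Fukumoto--Furuta--Ue orbifolds.

Identify the underlying surface of the base with $\partial B^3$. Choose disjoint closed disks $\Delta_1,\dots,\Delta_n$ whose interiors contain all the orbifold points, with at most two in each disk. Let $S_0$ be the closure of their complement, and let $Y_i\subset Y$ be the preimage of $\Delta_i$. Choose an equivariant trivialization $Y|_{S_0}\cong S_0\times S^1$. Then
\[
L_i=Y_i\cup-(\Delta_i\times S^1)
\]
is a Seifert manifold over $S^2$ with at most two exceptional fibers. Suppose that each $L_i$ has nonzero Euler number. Then $L_i$ is a lens space $S^3/\Z_{p_i}$, with $p_i\ge1$, on which the circle acts linearly \cite{Or72}. The action therefore extends over the cone $C_i=B^4/\Z_{p_i}$. Gluing along the solid tori $\Delta_i\times S^1$ gives
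\[
X=(B^3\times S^1)\cup C_1\cup\dots\cup C_n,\qquad \partial X=Y .
\]
In the language of \cite[Section 3]{FT26}, $C_i$ is the part of $X$ lying over a half-ball around the $i$-th full or half tunnel. The circle acts on all the pieces compatibly. Hence $X$ is an $S^1$--filling whenever it is equipped with a spin structure extending $\s$.

\begin{prop}\label{prop:exist}
The disks and the trivialization can be chosen so that $X$ is defined and $\s$ extends over $X$.
\end{prop}

\begin{proof}
Take $n\ge2$ disks with at most one orbifold point in each, so that each $Y_i$ is a solid torus. The spin structure on $\partial Y_i$ defines a function $Q_i\colon H_1(\partial Y_i;\Z_2)\to\Z_2$ with
\[
Q_i(x+y)=Q_i(x)+Q_i(y)+x\cdot y .
\]
It vanishes on an essential simple closed curve exactly when the induced spin structure on the curve bounds \cite{Joh80}, that is, when the spin structure extends over the solid torus with that meridian.

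Let $\gamma_i=\partial\Delta_i\times\{1\}$, and let $\delta$ be the regular fiber. Since $S_0$ is connected, $Q_i(\delta)$ is independent of $i$. Since the $\gamma_i$ together bound the spin surface $S_0\times\{1\}$, we have $\sum_i Q_i(\gamma_i)=0$. A change of trivialization replaces $\gamma_i$ by $\gamma_i+\ell_i\delta$, and any integers $\ell_i$ with $\sum_i\ell_i=0$ can occur.

We can arrange that $Q_i(\gamma_i)=0$ for all $i$. If $Q_i(\delta)=0$, take $\ell_i\equiv Q_i(\gamma_i)$ modulo $2$. If $Q_i(\delta)=1$, then $Q_i(\gamma_i)=Q_i(\gamma_i+\delta)$. The meridian of $Y_i$ is a nonzero class on which $Q_i$ vanishes, so it is one of these two classes, and $Q_i(\gamma_i)=0$ already. A further change by large even integers $\ell_i$ preserves this condition and makes the Euler numbers of all the $L_i$ nonzero.

Now $\s|_{\partial Y_i}$ extends over $\Delta_i\times S^1$. This gives spin structures on $S^2\times S^1$ and on $L_i$ that agree on $\Delta_i\times S^1$. Both spin structures of $S^2\times S^1$ extend over $B^3\times S^1$. A spin structure on $S^3/\Z_{p_i}$ is a lift of $\Z_{p_i}\subset SO(4)$ to $\mathrm{Spin}(4)$, so it extends over $C_i$. These extensions glue to the required spin structure.
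\end{proof}

\section{The Dirac index of the orbifold $X$}

Let $Z$ be a compact spin $4$--orbifold with boundary $(Y,\s)$ and with metric $dr^2+g$ on a collar, where $r$ increases outwards. On the collar, identify both half-spinor bundles with the spinor bundle $\bS$ of $Y$, using $\rho(dr)$, so that $D_Z^+=\partial_r+D$. For $s\in\R$, let $\ind_s(Z)$ be the complex index of $D_Z^+$ on the spinors whose boundary values have no component in the eigenspaces of $D$ with eigenvalue $\le s$. Thus $\ind_0(Z)$ is the Atiyah--Patodi--Singer index \cite{APS75}.

Fix a compact smooth spin $4$--manifold $W$ with boundary $(Y,\s)$. By definition,
\[
w(X,\wt\s)=\ind D^+_{X\cup_Y(-W)}-\tfrac18\sigma(W).
\]
By additivity of the index, $\ind D^+_{Z\cup_Y(-W)}-\ind_m(Z)$ is independent of $Z$. For $Z=W$ the first term vanishes, because the double of $W$ has signature zero. Therefore
\begin{equation}\label{eq:w}
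w(X,\wt\s)=\ind_m(X)-\ind_m(W)-\tfrac18\sigma(W).
\end{equation}

The hypothesis on $E_0$ in the next statement will be verified in Proposition~\ref{prop:solutions}.

\begin{prop}\label{prop:index}
If $X$ is an $S^1$--filling and $E_0=D-m$ is invertible, then $\ind_m(X)=0$.
\end{prop}

\begin{proof}
Choose the collar and the metric of $X$ to be $S^1$--invariant, and put $\wh X=X\cup([0,\infty)\times Y)$. Write $\wh D,\wh T,\wh N$ for the operators of \eqref{eq:key} on $\wh X$. Let $\chi(r)\in[0,1]$ be a smooth function that is zero on $X$ and one for $r\ge1$. For $t\in\R$, define
\[
P_t=\wh D+t\wh T-m\chi\,\rho(dr)\colon L^2_1(\wh X;\bS^+)\longrightarrow L^2(\wh X;\bS^-).
\]
For $r\ge1$ this operator is $\partial_r+E_0+tT$.

We have $P_0=e^f\wh De^{-f}$, where $df=m\chi\,dr$. A positive harmonic spinor has an expansion $\sum e^{-\mu r}\phi_\mu$ on the end, where $D\phi_\mu=\mu\phi_\mu$. Its product with $e^f$ is in $L^2$ exactly when only eigenvalues $\mu>m$ occur. In the same way, the cokernel of $P_0$ corresponds to negative harmonic spinors in which only $\mu<m$ occur. Since $m$ is not an eigenvalue, $\ind P_0=\ind_m(X)$.

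\smallskip
\noindent\emph{Step 1: Deformation.}
Use the Fourier decomposition for the circle action to split each space of spinors into the summand where the operator $\wh N$ (or $N$) is $\ge0$ and the summand where it is $<0$. Label these summands $\epsilon=1$ and $\epsilon=-1$. The operator $P_t$ preserves the splitting; call its two parts $P_{t,\epsilon}$.

Fix $\epsilon$, and let $\epsilon t\ge0$. For a spinor $\psi$ on $Y$ in the summand $\epsilon$, \eqref{eq:keyY} gives
\[
\|(E_0+tT)\psi\|^2=\|E_0\psi\|^2+2t\langle N\psi,\psi\rangle_{L^2}+t^2\|\psi\|^2\ge\|E_0\psi\|^2 .
\]
So the self-adjoint operator $E_0+tT$ is invertible on this summand. Hence $\partial_r+E_0+tT$ is invertible on the corresponding summand over $\R\times Y$. Patching its inverse to an equivariant interior parametrix with invariant cut-off functions shows that $P_{t,\epsilon}$ is Fredholm. Its index is therefore constant on the half-line $\epsilon t\ge0$. It remains to show that $P_{t,\epsilon}$ is invertible when $\epsilon t$ is large.

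\smallskip
\noindent\emph{Step 2: An estimate.}
Let $\phi$ be an $L^2_1$ spinor on $\wh X$, of either chirality, in the summand $\epsilon$. By \eqref{eq:key} and the Lichnerowicz formula,
\[
\|(\wh D+t\wh T)\phi\|^2=\|\nabla\phi\|^2+t^2\|\wh T\phi\|^2
+\int\Bigl\langle\Bigl(\frac{\scal}4+2t\wh N+\frac{it}2\rho(d\eta)\Bigr)\phi,\phi\Bigr\rangle .
\]
The term containing $\wh N$ is nonnegative. For the last term, write $d\eta=\sum_\alpha e^\alpha\wedge\nabla_\alpha\eta$ in an orthonormal frame and integrate by parts:
\[
\int\langle\rho(d\eta)\phi,\phi\rangle
=-\int\sum_\alpha\Bigl(\langle\rho(e^\alpha\wedge\eta)\nabla_\alpha\phi,\phi\rangle+\langle\rho(e^\alpha\wedge\eta)\phi,\nabla_\alpha\phi\rangle\Bigr).
\]
The endomorphism $\rho(e^\alpha\wedge\eta)$ has norm $|e^\alpha\wedge\eta|$, and $\sum_\alpha|e^\alpha\wedge\eta|^2=3|\xi|^2$ in dimension four. Since $|\wh T\phi|=|\xi||\phi|$, the Cauchy--Schwarz inequality gives
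\[
\frac{|t|}2\Bigl|\int\langle\rho(d\eta)\phi,\phi\rangle\Bigr|
\le\sqrt3\,|t|\,\|\nabla\phi\|\,\|\wh T\phi\|
\le\frac{\sqrt3}2\bigl(\|\nabla\phi\|^2+t^2\|\wh T\phi\|^2\bigr).
\]
As $\sqrt3/2<7/8$, we obtain, with $C$ independent of $t$,
\begin{equation}\label{eq:coercive}
\|\nabla\phi\|^2+t^2\|\wh T\phi\|^2\le8\|(\wh D+t\wh T)\phi\|^2+C\|\phi\|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: Invertibility.}
Suppose that $P_{t_n,\epsilon}$ is not invertible, where $\epsilon t_n\to\infty$. Choose $\phi_n$ with $\|\phi_n\|=1$ in its kernel or in the kernel of its formal adjoint. By elliptic regularity $\phi_n\in L^2_1$, and in both cases $\|(\wh D+t_n\wh T)\phi_n\|\le|m|$. By \eqref{eq:coercive}, the $\phi_n$ are bounded in $L^2_1$ and $|\xi|\phi_n\to0$ in $L^2$.

Since $|\xi|=1$ on the end, $\|\phi_n\|_{L^2(X)}\to1$. By Rellich's theorem, a subsequence converges in $L^2(X)$ to a spinor $\phi$ of norm one with $|\xi|\phi=0$. This is impossible, because the zero set of a nonzero Killing field on a connected orbifold has measure zero.
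\end{proof}

\section{Real Seiberg--Witten theory}\label{sec:SW}

\subsection{Real Floer homotopy type}\label{sec:def}

We recall the definition from \cite{KMT21,KMT23,MPT25}, in the normalization of \cite[Section 5.1]{FT26}. Any $\tau$--invariant metric may be used, and we use $g$.

Let $j$ be the quaternionic structure of $\bS$. The map $I=j\wt\tau$ is an antilinear involution of $\Gamma(\bS)$ that commutes with $D$. On imaginary $1$--forms, put $Ia=-\tau^*a$. For a fixed large $k$, let $V$ be the $L^2_k$ completion of
\[
\bigl(i\operatorname{Ker}d^*\oplus\Gamma(\bS)\bigr)^I .
\]
The group $\Z_4$ acts on $V$ by $j(a,\psi)=(-a,j\psi)$. The forms give copies of the sign representation $\wt\R$, and the spinors give copies of $\C_+$. By \eqref{eq:b1} and Hodge theory, $*d$ is invertible on the form part of $V$.

Define the imaginary $1$--form $q(\psi)$ by $\rho(q(\psi))=\psi\psi^*-\frac12|\psi|^2$; the map $q$ commutes with $I$. Let $b=b(\psi)$ be the imaginary function of mean zero with $d^*db=d^*q(\psi)$. For $s\in\R$, put
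\[
l_s(a,\psi)=\bigl(*da,\,(D-s)\psi\bigr),\qquad
c(a,\psi)=\bigl(q(\psi)-db,\ \rho(a)\psi+b\psi\bigr).
\]
The Seiberg--Witten vector field on $V$ is $l_0+c$. By a \emph{trajectory} of a vector field $F$ we mean a solution of $\dot x=-F(x)$ defined on all of $\R$.

Let $V_\lambda\subset V$ be the sum of the eigenspaces of $l_0$ with eigenvalues in $(-\lambda,\lambda]$, and let $p_\lambda$ be the orthogonal projection onto it. For $R$ large and then $\lambda$ large, the closed ball $B(R)\cap V_\lambda$ is an isolating neighborhood for the flow $\dot x=-(l_0+p_\lambda c)x$. Let $\mathcal I_\lambda$ be its $\Z_4$--equivariant Conley index.

Let $d_\lambda$ be the dimension of the negative eigenspace of $*d$ on the form part of $V_\lambda$. Let $e_\lambda(s)$ be the number of eigenvalues of $D$ on $\Gamma(\bS)$ in $(-\lambda,s]$, counted with complex multiplicity. Since $I$ is antilinear, the $I$--fixed part of the sum of these eigenspaces is a sum of $\frac12e_\lambda(s)$ copies of $\C_+$. The definition is
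\begin{equation}\label{eq:def}
SWF_R(Y,\s,\tau)=\Bigl(\mathcal I_\lambda,\ d_\lambda,\ \tfrac12\bigl(e_\lambda(0)+\ind_0(W)+\tfrac18\sigma(W)\bigr)\Bigr),
\end{equation}
where a triple $(A,d,e)$ is the formal desuspension of $A$ by $d$ copies of $\wt\R$ and $e$ copies of $\C_+$.

In Theorems~\ref{thm:main} and~\ref{thm:general}, the symbol $(\C_+^{\,e})^+$ stands for the formal grading shift $(S^0,0,e)$. This object has real Fr\o yshov invariant $\delta_R=-e$. So the theorems give $\delta_R=\frac12w$, as in \cite[Corollary 1.3]{FT26}.

\subsection{Real solutions}

\begin{prop}\label{prop:solutions}
\textup{(1)} The only $(a,\psi)\in V$ with $*da+q(\psi)=0$ and $E_a\psi=0$ is $(0,0)$.

\textup{(2)} The operator $E_0$ is invertible. Consequently, so is $l_m$.
\end{prop}

\begin{proof}
For any imaginary $1$--form $a$, \eqref{eq:keyY} gives $E_aT+TE_a=2(N-ia(\xi))$. Taking the commutator with $E_a$, we find
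\begin{equation}\label{eq:comm}
[E_a^2,T]=2i\rho\bigl(\mathcal L_\xi a-d(a(\xi))\bigr)=2i\rho(\iota_\xi da)=[\rho(da),T].
\end{equation}
Write $\psi_\pm=\frac12(1\pm T)\psi$. Suppose that $*da+q(\psi)=0$, that is, $\rho(da)=\psi\psi^*-\frac12|\psi|^2$. Apply \eqref{eq:comm} to $\psi$ and take the inner product with $T\psi$. This gives
\begin{equation}\label{eq:vanish}
\|E_a\psi\|^2-\|E_aT\psi\|^2=\int_Y\bigl(|\psi|^4-\langle T\psi,\psi\rangle^2\bigr)=4\int_Y|\psi_+|^2|\psi_-|^2 .
\end{equation}

(1) If also $E_a\psi=0$, then \eqref{eq:vanish} forces $E_aT\psi=0$ and $|\psi_+||\psi_-|\equiv0$. So $\psi_+$ and $\psi_-$ both lie in the kernel of $E_a$, and one of them vanishes on a nonempty open set. By unique continuation it vanishes identically. Now $I$ is antilinear and commutes with $\rho(\eta)$, so it anticommutes with $T$. Since $I\psi=\psi$, it follows that $I\psi_\pm=\psi_\mp$. Hence $\psi=0$. Then $*da=0$, and so $a=0$.

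(2) The antilinear involution $I$ preserves the kernel of $E_0$, so it suffices to show that an $I$--fixed element $\psi$ of the kernel is zero. By \eqref{eq:comm}, $E_0^2$ commutes with $T$, so $E_0T\psi=0$. For every imaginary function $f$,
\[
\langle\rho(df)\psi,\psi\rangle_{L^2}=\langle[E_0,f]\psi,\psi\rangle_{L^2}=0 .
\]
This says that $q(\psi)$ is coclosed. It is also $I$--fixed, so we can solve $*da+q(\psi)=0$ for $a$. For this $a$, we have $|E_a\psi|=|a||\psi|=|E_aT\psi|$ pointwise. By \eqref{eq:vanish}, $|\psi_+||\psi_-|\equiv0$. Since $E_0\psi_\pm=0$, we conclude as in (1) that $\psi=0$.
\end{proof}

\subsection{Calculation of the Conley index}

We now deform $l_0$ to $l_m$. This requires the compactness argument of \cite{Ma03} with a parameter, which we give in full.

As $l_m$ is invertible, we may define the $L^2_\nu$ norm by $\|x\|_\nu=\||l_m|^\nu x\|$. The projections $p_\lambda$ commute with every $l_s$ and do not increase these norms. If $x$ and $y$ are bounded paths with $\dot x+l_mx=y$, then $x$ is the convolution of $y$ with a kernel $K(t)$. This kernel is $e^{-tl_m}$ on the positive eigenspaces for $t>0$, is $-e^{-tl_m}$ on the negative eigenspaces for $t<0$, and is zero otherwise. Its norm from $L^2_\nu$ to $L^2_{\nu+4/5}$ is at most the supremum of $|\mu|^{4/5}e^{-|\mu t|}$ over the eigenvalues $\mu$ of $l_m$, which is integrable in $t$. Hence
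\begin{equation}\label{eq:green}
\sup_t\|x(t)\|_{\nu+4/5}\le C\sup_t\|y(t)\|_\nu ,
\end{equation}
and this holds separately for the form and spinor components.

We also use the product inequality
\[
\|f_1f_2\|_\nu\le C_\nu\bigl(\|f_1\|_{L^\infty}\|f_2\|_\nu+\|f_1\|_\nu\|f_2\|_{L^\infty}\bigr)\qquad(\nu\ge0)
\]
from \cite[Chapter 13]{Ta11}. The function $b$ is obtained from $q(\psi)$ by an operator of order $-1$, so $\|b\|_{L^\infty}\le C\|\psi\|^2_{L^\infty}$. It follows that
\begin{equation}\label{eq:tame}
\|c(x)\|_\nu\le C_\nu\bigl(1+\|x\|_{L^\infty}^2\bigr)\|x\|_\nu .
\end{equation}

\begin{lem}\label{lem:bound}
There is $R_0$ such that, for $|s|\le|m|$, every bounded trajectory of $l_s+c$ in $V$ lies in $B(R_0)$. For $s=m$, the only bounded trajectory is $0$.
\end{lem}

\begin{proof}
Let $x=(a,\psi)$ be a bounded trajectory. Then \eqref{eq:green} applies with $y=(0,(s-m)\psi)-c(x)$. Together with \eqref{eq:tame}, it shows that $x$ is smooth and bounded in every $L^2_\nu$. We must make the bounds independent of $x$ and $s$.

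Put $\nabla_t=\partial_t+b$. The equations are
\[
\dot a-db+*da+q(\psi)=0,\qquad(\nabla_t-s+D+\rho(a))\psi=0 .
\]
Apply $-(\nabla_t-s)+D+\rho(a)$ to the second equation, and use the first equation and the Lichnerowicz formula. For the connection $A=a+b\,dt$ on $\R\times Y$, the result is
\[
\nabla_A^*\nabla_A\psi+2s\nabla_t\psi+\bigl(\tfrac14\scal-s^2+\tfrac12|\psi|^2\bigr)\psi=0 .
\]
So $u=|\psi|^2$ satisfies $d^*du+2s\dot u\le C_0u-u^2$ on $\R\times Y$, where $C_0>0$ depends only on $g$ and $m$. For $\varepsilon>0$, the function $u-\varepsilon\sqrt{1+t^2}$ attains its maximum. At a maximum point, $d^*du\ge-\varepsilon$ and $|\dot u|\le\varepsilon$, so $u^2-C_0u\le(1+2|m|)\varepsilon$ there. Letting $\varepsilon\to0$ gives $u\le C_0$ everywhere.

We now apply \eqref{eq:green} three times. The form component gives a uniform bound for $a$ in $L^2$. The spinor component then bounds $\psi$ in $L^2_{4/5}$, and the product inequality bounds $q(\psi)$ in the same norm. The form component now bounds $a$ in $L^2_{8/5}\subset L^\infty$. Thus $x$ is uniformly bounded in $L^\infty$. Iterating \eqref{eq:green} and \eqref{eq:tame} gives a uniform bound $R_0$ in $L^2_k$.

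Now let $s=m$. The Chern--Simons--Dirac functional $CSD_m$, formed with $D-m$ in place of $D$, has gradient $G(a,\psi)=(*da+q(\psi),E_a\psi)$. The field $l_m+c$ differs from $G$ by $(-db,b\psi)$, which is tangent to the gauge orbit. Hence
\[
\tfrac d{dt}CSD_m(x(t))=-\|G(x(t))\|^2 .
\]
The image of $x$ is precompact in $V$, so $\int_\R\|G(x(t))\|^2dt<\infty$. Along suitable sequences $t\to\pm\infty$, the trajectory therefore converges to zeros of $G$. By Proposition~\ref{prop:solutions}(1), both limits are $0$. Thus $CSD_m(x(t))$ is constant, so $G(x(t))=0$ and $x(t)=0$ for all $t$.
\end{proof}

\begin{prop}\label{prop:conley}
For $R>R_0$ and all large $\lambda$, the Conley index $\mathcal I_\lambda$ is $\Z_4$--homotopy equivalent to the one-point compactification of the negative eigenspace of $l_m$ on $V_\lambda$.
\end{prop}

\begin{proof}
We have $\|c(x)\|_k\le C\|x\|_k^2$ on $B(1)$. By \eqref{eq:green}, a trajectory of $l_m+\theta p_\lambda c$ in $B(1)\cap V_\lambda$, with $0\le\theta\le1$, satisfies
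\[
\sup_t\|x\|_k\le C'\sup_t\|x\|_k^2 ,
\]
where $C'$ is independent of $\lambda$ and $\theta$. Fix $0<\varepsilon<\min(1,R,1/C')$. Then $0$ is the only such trajectory in $B(\varepsilon)$.

Next, let $x_n$ be trajectories of $l_{s_n}+p_{\lambda_n}c$ in $B(R)\cap V_{\lambda_n}$, where $\lambda_n\to\infty$, $|s_n|\le|m|$ and $s_n\to s$. By \eqref{eq:green} they are uniformly bounded in $L^2_{k+4/5}$, and by the equation the $\dot x_n$ are uniformly bounded in $L^2_{k-1}$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $V$, locally uniformly in $t$. Since $p_{\lambda_n}\to1$ strongly, the limit is a bounded trajectory of $l_s+c$.

This applies equally to time translates of the $x_n$. Lemma~\ref{lem:bound} therefore implies, by contradiction, the following for all large $\lambda$.
\begin{itemize}
\item For $|s|\le|m|$, no trajectory of $l_s+p_\lambda c$ in $B(R)\cap V_\lambda$ meets the boundary of the ball.
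\item For $s=m$, every such trajectory lies in $B(\varepsilon)$, and hence is $0$.
\end{itemize}
The equivariant Conley index depends only on the isolated invariant set, and it is constant in a family of flows with a common isolating neighborhood \cite{Fl87}. Move $s$ from $0$ to $m$, using the neighborhood $B(R)\cap V_\lambda$. Then move $\theta$ from $1$ to $0$, using $B(\varepsilon)\cap V_\lambda$. This identifies $\mathcal I_\lambda$ with the index of the origin for the nondegenerate linear flow $\dot x=-l_mx$, which is the stated sphere.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\lambda>|m|$ large. The negative eigenspace of $l_m$ on $V_\lambda$ consists of $d_\lambda$ copies of $\wt\R$ and $\frac12e_\lambda(m)$ copies of $\C_+$. Each eigenvector added to a spectral boundary condition lowers the index by one, so
\[
e_\lambda(0)+\ind_0(W)=e_\lambda(m)+\ind_m(W).
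\]
Proposition~\ref{prop:conley} and \eqref{eq:def} now give
\[
SWF_R(Y,\s,\tau)\simeq\Bigl(S^0,\ 0,\ \tfrac12\bigl(\ind_m(W)+\tfrac18\sigma(W)\bigr)\Bigr).
\]
By \eqref{eq:w}, the last coordinate is $\frac12\bigl(\ind_m(X)-w(X,\wt\s)\bigr)$. By Propositions~\ref{prop:solutions}(2) and~\ref{prop:index}, $\ind_m(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:exist} provides a spin Fukumoto--Furuta--Ue orbifold with boundary $(Y,\s)$. Every such orbifold, including the one chosen in \cite{FT26}, is an $S^1$--filling. So Theorem~\ref{thm:general} applies to it, and a stable equivalence is in particular a local equivalence.
\end{proof}

\end{document}
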